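\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Umbilical points on obstruction flat CR manifolds]{Umbilical points on obstruction flat three dimensional CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact, strictly pseudoconvex CR manifold of dimension three need not have umbilical points, even if it is a convex sphere in $\bC^2$. We study the existence of such points when the manifold is obstruction flat. For the boundary of a domain, this means that the logarithmic coefficient of the Bergman kernel vanishes on the boundary. We prove that a closed, obstruction flat CR manifold has umbilical points {\it unless} it is Seifert fibered or a torus bundle over the circle. Neither symmetry nor embeddability is assumed. We also show that a Stein domain with obstruction flat, non-spherical boundary carries a canonical singular holomorphic foliation, whose tangencies with the boundary are exactly the umbilical points. For domains in $\bC^2$ this gives an index formula for the umbilical curves. The strong Ramadanov conjecture, which motivates these results, is not settled here.
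\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a smooth, connected, strictly pseudoconvex CR manifold of dimension three. Its basic local invariant is Cartan's tensor $Q$. The zeros of $Q$ are the {\it umbilical points}, and $M$ is locally spherical precisely when $Q\equiv0$. Chern and Moser \cite{CM74} asked whether a compact $M\subset\bC^2$ can be free of umbilical points. Ebenfelt and Son \cite{ES17} proved an index formula which forces such points to exist when $M$ is compact and has a free, transverse CR action of $U(1)$ whose quotient is not a torus. Huang and Ji \cite{HJ07} proved that they exist on real ellipsoids. In general they need not exist. Tori without umbilical points were found by Ebenfelt, Son and Zaitsev \cite{ESZ18}, and strongly convex spheres recently by Wang and Yue \cite{WY26}.

In this paper the hypothesis of symmetry is replaced by a natural curvature equation. The {\it obstruction function} $\cO$ is the lowest order scalar CR invariant of $M$. For the boundary of a domain in $\bC^2$, it is the obstruction to boundary smoothness of the Cheng--Yau solution of Fefferman's Monge--Amp\`ere equation. Up to a constant factor, it is also the boundary value of the logarithmic coefficient of the Bergman kernel \cite{Graham87}. One says that $M$ is {\it obstruction flat} if $\cO\equiv0$. Locally there are many non-spherical, obstruction flat hypersurfaces \cite{Graham87}.

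The strong Ramadanov conjecture asserts that a {\it compact} obstruction flat hypersurface in $\bC^2$ is spherical, that is, umbilical at every point. Curry and Ebenfelt proved this when $M$ has an infinitesimal symmetry \cite{CE1}, or an approximately tangent holomorphic vector field \cite{CE2}. Gregorovi\v c, Kossovskiy, Li and Shi proved it for real ellipsoids \cite{GKLS26}. We neither prove nor disprove the conjecture, and our conclusions are much weaker than sphericity. On the other hand, they require no exact or approximate symmetry. The main result applies also to CR manifolds that cannot be embedded.

\begin{theorem}\label{Main1}
Let $M$ be a closed, strictly pseudoconvex, obstruction flat CR manifold of dimension three. If $M$ has no umbilical points, then it carries a canonical transversely holomorphic flow that is transverse to its contact structure.

Consequently, $M$ has an umbilical point unless it is Seifert fibered or a torus bundle over the circle. In particular, every obstruction flat CR structure on a closed hyperbolic three-manifold has umbilical points.
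\end{theorem}

The flow comes from a prolongation of Cartan's tensor, which satisfies the tangential Cauchy--Riemann equation exactly when $\cO=0$. If $M$ bounds a Stein domain, this prolongation extends to the interior.

\begin{theorem}\label{MainFol}
Let $\Omega$ be a relatively compact domain with smooth, strictly pseudoconvex boundary $M$ in a Stein surface $X$. Suppose that $M$ is obstruction flat and not locally spherical. Then there is a canonical holomorphic section $L\not\equiv0$ of $T^*X\otimes K_X$ over $\Omega$, smooth up to $M$, with the following property. A point $p\in M$ is umbilical if and only if either $L(p)=0$ or the complex line $\ker L(p)$ is tangent to $M$. Moreover, the umbilical set has measure zero in $M$.
\end{theorem}

Thus $\Omega$ carries a singular holomorphic foliation $\ker L$, and the umbilical points are the points where it fails to be transverse to the boundary. Suppose that $\Omega\subset\bC^2$ and that the umbilical set consists of nondegenerate closed curves $U_1,\dots,U_n$. In Section \ref{PHsection} we attach an integer $\iota(U_k)$ to each curve, and prove that
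\begin{equation}\label{PH0}
\sum_{k=1}^n\iota(U_k)=N-\chi(\Omega),
\end{equation}
where $N\geq0$ is the number of zeros of $L$ in $\Omega$. This is a counterpart, without symmetry, of the index formula in \cite{ES17}. It has the following consequence.

\begin{theorem}\label{MainEuler}
Let $\Omega\subset\bC^2$ be a smoothly bounded, strictly pseudoconvex domain with obstruction flat boundary. If $\chi(\Omega)<0$, then $\partial\Omega$ has an umbilical point.
\end{theorem}

Our last result is local. Smooth, strictly pseudoconvex CR manifolds of dimension three are in general not locally embeddable, but obstruction flatness supplies CR coordinates.

\begin{theorem}\label{MainLocal}
Let $M$ be a smooth, strictly pseudoconvex, obstruction flat CR manifold of dimension three. Near each non-umbilical point there is a distinguished CR embedding $(x,y)$ of $M$ into $\bC^2$. It is unique up to transformations
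\begin{equation}\label{changes}
\tilde x=f(x),\qquad \tilde y=\frac{y}{f'(x)^2}+s(x),
\end{equation}
where $f$ and $s$ are holomorphic and $f'\neq0$. In particular, $M$ is locally embeddable on a dense open set.
\end{theorem}

Let us indicate what is taken from earlier work. We use the expression of $\cO$ as a second order divergence of $Q$; see \cite{CL90} and \cite{CE1}. For real-analytic hypersurfaces, \cite{GKLS26} computes $\cO$ as the second derivative, in the slope variable, of a Tresse invariant of the associated differential equation. Proposition \ref{prolong} below is an intrinsic form of these facts, and $L$ is the analogue of Liouville's tensor of a projective structure. The topological conclusion in Theorem \ref{Main1} rests on the classification of transversely holomorphic flows by Brunella \cite{Brunella96} and Ghys \cite{Ghys96}. In Theorem \ref{MainLocal}, the second CR function is obtained from the first and a closed section of the canonical bundle, as in Jacobowitz \cite{Jacobowitz87}. Embeddability was derived from a curvature equation in a similar spirit by Lewandowski, Nurowski and Tafel \cite{LNT90}.

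The paper is organized as follows. Section \ref{prelim} fixes notation. In Section \ref{Folsection} we construct $L$ and study it near non-umbilical points. The index formula is proved in Section \ref{PHsection}, and the theorems above in Section \ref{Proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Cartan's tensor and the obstruction function}
Let $H\subset TM$ be the contact distribution. Choose a contact form $\theta$ with positive Levi form and a local unitary admissible coframe $(\theta,\theta^1,\theta^{\bar1})$, with dual frame $(T,Z_1,Z_{\bar1})$. The Tanaka--Webster structure equations are
\begin{equation}\label{structure}
d\theta=i\,\theta^1\wedge\theta^{\bar1},\qquad
d\theta^1=\theta^1\wedge\omega+A\,\theta\wedge\theta^{\bar1},\qquad
\omega+\bar\omega=0,
\end{equation}
where $A=A^1{}_{\bar1}$ is the torsion. If $u$ is the component of a tensor with $k$ lower indices $1$, its first two covariant derivatives along $Z_{\bar1}$ are
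\begin{equation}\label{cov}
u_{,\bar1}=Z_{\bar1}u-k\,\omega(Z_{\bar1})\,u,\qquad
u_{,\bar1\bar1}=Z_{\bar1}u_{,\bar1}-(k-1)\,\omega(Z_{\bar1})\,u_{,\bar1}.
\end{equation}

We need two known facts about Cartan's tensor $Q=Q_{11}$. First, any other such coframe has the form $\hat\theta=|\lambda|^2\theta$, $\hat\theta^1=\lambda(\theta^1+\mu\theta)$, and then
\begin{equation}\label{Qlaw}
\hat Q=\frac{Q}{\lambda^3\bar\lambda};
\end{equation}
see \cite{CL90} or \cite[Section 2]{ES17}. Second, up to a nonzero universal constant which we suppress,
\begin{equation}\label{Odef}
\cO=Q_{,\bar1\bar1}-iAQ;
\end{equation}
see \cite{CE1}. On an abstract CR manifold, \eqref{Odef} serves as the definition of $\cO$.

\subsection{CR sections}\label{CRsec}
Let $\Lambda\subset\bC T^*M$ be the annihilator of $Z_{\bar1}$. It is spanned by $\theta$ and $\theta^1$. The canonical bundle $K=\Lambda\wedge\Lambda$ is spanned by $\zeta:=\theta\wedge\theta^1$. For a section $\sigma$ of $\Lambda$ or of $K$, put
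$$
D\sigma:=Z_{\bar1}\,\lrcorner\,d\sigma .
$$
Since $Z_{\bar1}\lrcorner\,\sigma=0$, this is the Lie derivative of $\sigma$ along $Z_{\bar1}$. It is a section of the same bundle, and it is multiplied by $h$ when $Z_{\bar1}$ is multiplied by a function $h$. We extend $D$ to $\Lambda\otimes K$ by the Leibniz rule, and call a section {\it CR} if $D$ annihilates it. Since $\dim M=3$, a section of $K$ is CR if and only if it is closed.

Suppose that $M$ is a hypersurface in a complex surface $X$. Pulling back forms identifies the restriction to $M$ of the holomorphic cotangent bundle $T^*X$ with $\Lambda$, and that of $K_X$ with $K$. If $z,w$ are holomorphic coordinates, then $D(dz)=D(dw)=0$. Hence a section of $\Lambda\otimes K$ is CR if and only if its coefficients in holomorphic frames are CR functions.

\subsection{Transversely holomorphic flows}
A {\it transversely holomorphic flow} on a three-manifold is an oriented foliation by curves, defined by local submersions to $\bC$ whose transition maps are holomorphic.

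\begin{theorem}[Brunella \cite{Brunella96}, Ghys \cite{Ghys96}]\label{BG}
A transversely holomorphic flow on a closed, connected three-manifold is conjugate to one of the following:
\begin{itemize}
\item[(i)] a Seifert fibration;
\item[(ii)] a linear foliation of $T^3$;
\item[(iii)] the strong stable foliation of the suspension of a hyperbolic automorphism of $T^2$;
\item[(iv)] the suspension of an automorphism of $\bC\bP^1$;
\item[(v)] a transversely affine foliation of $S^2\times S^1$;
\item[(vi)] the foliation induced on $S^3$ by a holomorphic vector field with a singularity in the Poincar\'e domain, or a finite quotient of such a foliation.
\end{itemize}
In particular, the manifold is Seifert fibered or a torus bundle over the circle.
\end{theorem}

\section{The foliation defined by Cartan's tensor}\label{Folsection}

\subsection{A prolongation of Cartan's tensor}
Equation \eqref{Odef} is of second order in $Q$. We rewrite it as a first order equation for a section of $\Lambda\otimes K$.

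\begin{proposition}\label{prolong}
On any strictly pseudoconvex CR manifold of dimension three, the expression
\begin{equation}\label{Ldef}
L:=\bigl(Q\,\theta^1-iQ_{,\bar1}\,\theta\bigr)\otimes\zeta
\end{equation}
is independent of the contact form and the coframe, and so defines a global section of $\Lambda\otimes K$. It satisfies
\begin{equation}\label{DL}
DL=-i\,\cO\;\theta\otimes\zeta .
\end{equation}
In particular, $L$ is CR if and only if $M$ is obstruction flat.
\end{proposition}

\begin{proof}
Write $c=\omega(Z_{\bar1})$. The structure equations \eqref{structure} give
$$
D\theta=-i\theta^1,\qquad D\theta^1=-c\,\theta^1-A\,\theta,\qquad D\zeta=-c\,\zeta .
$$
Hence a general section $\sigma=(u\theta^1+v\theta)\otimes\zeta$ satisfies
\begin{equation}\label{Dsigma}
D\sigma=\Bigl((Z_{\bar1}u-2cu-iv)\,\theta^1+(Z_{\bar1}v-cv-Au)\,\theta\Bigr)\otimes\zeta .
\end{equation}
Take $u=Q$. By \eqref{cov} with $k=2$, the coefficient of $\theta^1$ vanishes if and only if $v=-iQ_{,\bar1}$. In that case the coefficient of $\theta$ is
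$$
-iQ_{,\bar1\bar1}-AQ=-i\,\cO .
$$
This proves \eqref{DL}.

For the invariance, let $E\subset\Lambda\otimes K$ be the line bundle spanned by $\theta\otimes\zeta$. It does not depend on any choices. Under a change of coframe we have
$$
\hat\theta^1\otimes\hat\zeta\equiv\lambda^3\bar\lambda\;\theta^1\otimes\zeta \pmod E .
$$
By \eqref{Qlaw}, the class of $Q\,\theta^1\otimes\zeta$ in $(\Lambda\otimes K)/E$ is therefore well defined. By \eqref{Dsigma}, $L$ is the unique representative $\sigma$ of this class for which $D\sigma$ is a section of $E$. This characterization involves no choices.
\end{proof}

\subsection{Local theory at non-umbilical points}
In this subsection, $M$ is obstruction flat and $Q$ has no zeros. Then $L$ determines a line subbundle $\ell\subset\Lambda$, spanned locally by
$$
\alpha:=Q\,\theta^1-iQ_{,\bar1}\,\theta .
$$

\begin{lemma}\label{flow}
The real kernel of $\alpha$ is a line field transverse to $H$. Near each point there is a submersion $x\colon M\to\bC$ such that $dx$ spans $\ell$. Any two such submersions differ locally by a biholomorphic change of variable.
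\end{lemma}

\begin{proof}
The restriction of $\alpha$ to $H$ is $Q\theta^1$, which is a real linear isomorphism $H\to\bC$ at each point. So the kernel of $\alpha\colon TM\to\bC$ is a line field transverse to $H$. Let $\xi$ be a local real vector field spanning it.

Since $L=\alpha\otimes\zeta$ is CR and $D\zeta=-c\zeta$, we have $D\alpha=c\alpha$. Therefore
$$
Z_{\bar1}\lrcorner\,(\alpha\wedge d\alpha)=-\alpha\wedge D\alpha=0 .
$$
As $\alpha\wedge d\alpha$ has top degree, it vanishes. Contracting it with $\xi$ gives $\alpha\wedge(\xi\lrcorner\,d\alpha)=0$. Thus the Lie derivative of $\alpha$ along $\xi$ is a multiple of $\alpha$.

After solving a linear ordinary differential equation along $\xi$, we can rescale $\alpha$ locally so that this Lie derivative is zero. The rescaled form is the pullback of a complex $1$-form $\alpha_0$ on the two dimensional local space of orbits of $\xi$, and $\alpha_0\wedge\bar\alpha_0\neq0$. The existence of isothermal coordinates gives a complex coordinate $x$ on that surface for which $\alpha_0$ is a multiple of $dx$. Its pullback to $M$ is the required submersion.

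Finally, if $d\tilde x$ is a multiple of $dx$, then $\tilde x$ is locally constant along $\xi$ and is holomorphic in $x$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{normal}
Near each point there is a CR embedding $(x,y)\colon M\to\bC^2$ such that
\begin{equation}\label{Lnormal}
L=dx\otimes(dx\wedge dy).
\end{equation}
Any two such embeddings are locally related by \eqref{changes}.
\end{proposition}

\begin{proof}
Take $x$ from Lemma \ref{flow}. It is a CR function, because $dx$ is a section of $\Lambda$. Write $L=dx\otimes\kappa$, where $\kappa$ is a nowhere vanishing section of $K$. From $DL=0$ and $D(dx)=0$ we obtain $D\kappa=0$, so $\kappa$ is closed.

Complete $x$ to local coordinates $(x,t)\in\bC\times\bR$, centered at the given point and ranging over the product of a disk and an interval. Since $dx$ is a nowhere vanishing section of $\Lambda$, it divides $\kappa$. Thus
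$$
\kappa=dx\wedge(u\,dt+v\,d\bar x)
$$
with smooth $u$ and $v$, and $d\kappa=0$ means that $u_{\bar x}=v_t$. On a smaller disk, choose a smooth function $y_0$ with $\partial y_0/\partial\bar x=v(x,0)$, and put
$$
y(x,t):=y_0(x)+\int_0^tu(x,\tau)\,d\tau .
$$
Then $y_t=u$ and $y_{\bar x}=v$, so $dx\wedge dy=\kappa$. Contracting with $Z_{\bar1}$ gives $(Z_{\bar1}y)\,dx=0$, so $y$ is CR. Since $\kappa\neq0$, the forms $dx$ and $dy$ span $\Lambda$. As $\Lambda+\bar\Lambda=\bC T^*M$, the map $(x,y)$ is an immersion, and hence locally a CR embedding.

Let $(\tilde x,\tilde y)$ be another such embedding. By Lemma \ref{flow}, $\tilde x=f(x)$ with $f'\neq0$. Then \eqref{Lnormal} gives
$$
dx\wedge d\bigl(\tilde y-y/f'(x)^2\bigr)=0 .
$$
It follows, as at the end of the proof of Lemma \ref{flow}, that $\tilde y-y/f'(x)^2$ is a holomorphic function of $x$.
\end{proof}

\section{An index formula for umbilical curves}\label{PHsection}

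Let $\Omega\subset\bC^2$ be a smoothly bounded, strictly pseudoconvex domain whose boundary $M$ is obstruction flat. Then $M$ is connected, and we give it the boundary orientation. By Proposition \ref{prolong} and subsection \ref{CRsec},
$$
L=(\alpha_1\,dz+\alpha_2\,dw)\otimes(dz\wedge dw),
$$
where $\alpha_1$ and $\alpha_2$ are smooth CR functions. By the Hartogs--Bochner theorem they extend holomorphically to $\Omega$, smoothly up to $M$.

Choose a defining function $\rho$, negative in $\Omega$, with $|\rho_z|^2+|\rho_w|^2=1$ on $M$. Define functions $a$ and $q$ on $M$ by
\begin{equation}\label{aq}
\begin{pmatrix}\alpha_1\\ \alpha_2\end{pmatrix}
=G\begin{pmatrix}a\\ q\end{pmatrix},\qquad
G:=\begin{pmatrix}\rho_z&-\rho_{\bar w}\\ \rho_w&\rho_{\bar z}\end{pmatrix}\in SU(2).
\end{equation}
The first column of $G$ represents $\partial\rho$, whose pullback to $M$ is a nonzero multiple of $\theta$. Comparison with \eqref{Ldef} shows that $q$ is locally a nowhere vanishing multiple of $Q$. It also shows that, at an umbilical point, $a$ is a nonzero multiple of $Q_{,\bar1}$.

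We call an umbilical point {\it nondegenerate} if $dQ$ has real rank two there and $Q_{,\bar1}\neq0$. If all umbilical points are nondegenerate, they form finitely many disjoint closed curves $U_1,\dots,U_n$. We allow $n=0$. Orient each $U_k$ by a local parameter $t$ for which
$$
dt\wedge d(\operatorname{Re}q)\wedge d(\operatorname{Im}q)
$$
is positive on $M$. The {\it index} of $U_k$ is the winding number
\begin{equation}\label{index}
\iota(U_k):=\frac1{2\pi i}\int_{U_k}\frac{da}{a}.
\end{equation}

\begin{theorem}\label{PHthm}
Let $\Omega$ be as above, and assume that all umbilical points of $M$ are nondegenerate. Then $L$ has finitely many zeros in $\Omega$. If $N$ is their number, counted with multiplicity, then
$$
\sum_{k=1}^n\iota(U_k)=N-\chi(\Omega).
$$
\end{theorem}

\begin{proof}
For a nowhere vanishing map $F\colon M\to\bC^2$, write $\deg F$ for the degree of $F/|F|\colon M\to S^3$. By nondegeneracy, $(a,q)$ has no zero on $M$, and hence neither does $(\alpha_1,\alpha_2)$. The zero set of $(\alpha_1,\alpha_2)$ in $\Omega$ is thus a compact analytic set, and so is finite. The local degree of a holomorphic map at an isolated zero is its multiplicity. Therefore
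\begin{equation}\label{deg1}
\deg(\alpha_1,\alpha_2)=N .
\end{equation}

Identify $SU(2)$ with $S^3$ by taking first columns. After normalization, \eqref{aq} expresses $(\alpha_1,\alpha_2)$ as a pointwise product of two maps $M\to SU(2)$. Degrees add under such products, because the generator of $H^3(SU(2))$ is primitive. Hence
\begin{equation}\label{deg2}
\deg(\alpha_1,\alpha_2)=\deg(\rho_z,\rho_w)+\deg(a,q).
\end{equation}

The outward unit normal $(\rho_{\bar z},\rho_{\bar w})$ has degree $\chi(\Omega)$, by the Poincar\'e--Hopf theorem. Complex conjugation preserves the orientation of $\bC^2$, and hence that of $S^3$. So
\begin{equation}\label{deg3}
\deg(\rho_z,\rho_w)=\chi(\Omega).
\end{equation}

It remains to compute $\deg(a,q)$. Let $\varphi\in\bR$ be such that $e^{i\varphi}$ is a regular value of $a/|a|$ on every $U_k$. The preimages of $(e^{i\varphi},0)\in S^3$ are the points of $\bigcup_kU_k$ at which $a/|a|=e^{i\varphi}$. Near $(e^{i\varphi},0)$, positively oriented coordinates on $S^3$ are given by the argument of the first component, followed by the real and imaginary parts of the second. By our choice of orientation of $U_k$, each preimage is therefore a regular point, whose sign is that of $d(\arg a)/dt$. Summing these signs gives
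\begin{equation}\label{deg4}
\deg(a,q)=\sum_{k=1}^n\iota(U_k).
\end{equation}
The theorem follows from \eqref{deg1}--\eqref{deg4}.
\end{proof}

\begin{remark}
The degree computation would apply to any smooth extension of $L$ to $\Omega$. Obstruction flatness provides a holomorphic extension, all of whose isolated zeros count positively. This is the source of the inequality $\sum_k\iota(U_k)\geq-\chi(\Omega)$.
\end{remark}

\section{Proofs of the main results}\label{Proofs}

\begin{proof}[Proof of Theorem $\ref{Main1}$]
Suppose that $M$ has no umbilical points. By Proposition \ref{prolong}, the line bundle $\ell$ is globally defined and depends only on the CR structure. By Lemma \ref{flow}, its real kernel is a line field transverse to $H$. This line field is oriented by requiring $\theta>0$ on it. The submersions of Lemma \ref{flow} define the corresponding foliation and have holomorphic transition maps. We have thus obtained a transversely holomorphic flow transverse to $H$.

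By Theorem \ref{BG}, $M$ is Seifert fibered or a torus bundle over the circle. A closed hyperbolic three-manifold is neither, since its fundamental group is infinite and has no nontrivial abelian normal subgroup.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{MainFol}$]
By Proposition \ref{prolong}, $L$ is a smooth CR section of $(T^*X\otimes K_X)|_M$. Since $X$ is Stein, $T^*X\otimes K_X$ is a holomorphic direct summand of a trivial bundle. Regard $L$ as a section of this trivial bundle. Its components are CR functions on the connected boundary $M$, and so extend holomorphically to $\Omega$, smoothly up to $M$ \cite{KR65}. Projecting to the summand gives the required extension of $L$. It is not identically zero, because $Q\not\equiv0$.

By \eqref{Ldef}, $Q(p)=0$ if and only if $L(p)$, viewed as a $K_X$-valued linear form, annihilates the complex tangent line $T^{1,0}_pM$. This happens if and only if $L(p)=0$ or $\ker L(p)=T^{1,0}_pM$.

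Finally, suppose that the umbilical set has positive measure. The differential of a smooth function vanishes at every density point of its zero set. By \eqref{Ldef}, $L$ then vanishes on a subset of $M$ of positive measure. The boundary uniqueness theorem for holomorphic functions gives $L\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{MainEuler}$]
If there are no umbilical points, then Theorem \ref{PHthm} applies with $n=0$ and gives $\chi(\Omega)=N\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{MainLocal}$]
The distinguished embeddings are those satisfying \eqref{Lnormal}. Their existence and uniqueness follow from Proposition \ref{normal}, applied to the open set $\{Q\neq0\}$. On the interior of $\{Q=0\}$, the manifold is locally spherical, and hence locally embeddable. The union of these two open sets is dense in $M$.
\end{proof}

We do not know whether the topological exceptions in Theorem \ref{Main1} are necessary. They include $S^3$, which is the case of greatest interest for the strong Ramadanov conjecture.

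\begin{question}
Is there a closed, strictly pseudoconvex, obstruction flat CR manifold of dimension three without umbilical points?
\end{question}

\end{document}
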